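\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathbb N}
\newcommand{\dmod}{\mbox{-}\mathrm{mod}}
\newcommand{\rad}{\mathrm{rad}_\Lambda}
\newcommand{\radb}{\mathrm{rad}_{\bar\Lambda}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\hht}{\widehat H}
\newcommand{\hb}{\overline H}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ww}{\mathfrak w}
\newcommand{\xx}{\mathfrak x}
\newcommand{\yy}{\mathfrak y}
\newcommand{\zz}{\mathfrak z}

\newtheorem{manualthm}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\title[The stable rank bound for special biserial algebras]{A short proof of the stable rank bound for special biserial algebras}
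\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{string algebra, special biserial algebra, hammock, stable rank, idempotent ideal}
\subjclass[2020]{16G20, 16S90, 06A05}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a special biserial algebra with at least one band. Srivastava, Sinha and Kuber proved that the transfinite powers of the radical of its module category stabilize at an ordinal $\st(\Lambda)$ with $\omega\le\st(\Lambda)<\omega^2$. We give a short proof that relies only on the classification of the indecomposable modules, and in which no order type or density of a hammock is computed. It yields $\st(\Lambda)\le\omega\cdot(2|Q_1|+3)$, where $|Q_1|$ is the number of arrows in the quiver of $\Lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\K$ is an algebraically closed field, $\Lambda$ is a finite-dimensional $\K$-algebra, and $\Lambda\dmod$ is the category of finite-dimensional left $\Lambda$-modules. The non-isomorphisms between indecomposable modules generate an ideal $\rad$ of this category, its \emph{radical}. The sequence of finite powers of $\rad$ is continued through the ordinals as in \cite{Sch00}: for a limit ordinal $\lambda>0$,
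\begin{itemize}
\item $\rad^\lambda:=\bigcap_{\nu<\lambda}\rad^\nu$;
\item $\rad^{\lambda+n}:=(\rad^\lambda)^{n+1}$ for $0<n<\omega$.
\end{itemize}
The intersection of all these ideals is the \emph{stable radical} $\rad^\infty$, and the \emph{stable rank} $\st(\Lambda)$ is the least $\nu$ with $\rad^\nu=\rad^\infty$.

Schr\"oer \cite[Theorem~2]{Sch00} proved that $\rad^{\omega^2}$ vanishes for a special biserial algebra exactly when the algebra is domestic, and he showed that $\st(\Lambda)<\omega^2$ in that case. Gupta, Kuber and Sardar obtained this inequality for certain non-domestic string algebras and conjectured it for all special biserial algebras \cite[Conjecture~4.4.1]{GKS}. Their conjecture became the main theorem of Srivastava, Sinha and Kuber \cite[Theorem~1]{SSK}. The purpose of this paper is to give a simpler proof of that theorem, in the following quantitative form.

\begin{manualthm}\label{main}
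Let $\Lambda$ be a special biserial algebra that has a band, and let $Q_1$ be the set of arrows of its quiver. Then
\[\omega\le\st(\Lambda)\le\omega\cdot(2|Q_1|+3)<\omega^2.\]
\end{manualthm}

The upper bound does not depend on the relations. Its linear growth cannot be improved, since \cite[\S~4.3]{SSK} gives string algebras with $3n$ arrows and stable rank $\omega\cdot n$.

The proof in \cite{SSK} studies posets of strings called \emph{hammocks}, and has four main components:
\begin{enumerate}
\item the theorem of \cite{SKSK} that hammock linear orders have finite description;
\item a computation of the densities of maximal scattered boxes in hammock posets;
\item the finiteness of the set of exceptional bands;
\item Schr\"oer's theorem \cite{Sch98} relating ranks of graph maps to densities.
\end{enumerate}
The only simplification known to us is due to Srivastava and Kuber \cite{SK24}. They reprove (1) and (3) using finite automata and a theorem of Heilbrunner \cite{Hei}, and retain (2) and (4). Our proof needs none of the four, and it makes no distinction between domestic and non-domestic algebras. We do not address the two further results of \cite{SSK}, namely the algorithm that estimates $\st(\Lambda)$ up to a finite error and the realization of all ordinals in $[\omega,\omega^2)$ as stable ranks.

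\subsection*{A sketch of the proof of Theorem \ref{main}}
An idempotent ideal contained in $\rad$ is contained in $\rad^\infty$, so it suffices to find such an ideal containing $\rad^{\omega\cdot n}$ for some $n$.

Over a string algebra, a morphism between indecomposables is a triangular matrix indexed by points of hammocks. Call a linear order $0$-large if it has two distinct elements, and $(n+1)$-large if it contains arbitrarily many disjoint $n$-large intervals. Matrix multiplication shows that each non-zero entry of a morphism in $\rad^{\omega\cdot(n+1)}$ spans an $n$-large interval (Lemma \ref{entries}). On the other hand, a hammock interval between two finite strings is made of finitely many points and finitely many copies of $2|Q_1|$ fixed linear orders. The pigeonhole principle then gives an integer $d$ such that every $d$-large interval can be cut into two $d$-large intervals (Lemma \ref{halving}). Hence the graph maps that span $d$-large intervals generate an idempotent ideal, and this ideal contains $\rad^{\omega\cdot(d+1)}$.

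Several of these ideas have earlier sources. Measuring radical powers by hammock intervals is Schr\"oer's method \cite{Sch98,Sch00}, and Lemma \ref{entries} is a coarse, one-directional substitute for (4). Graph maps are due to Crawley-Boevey \cite{CB} and Krause \cite{Kra91}; we derive their description again in the matrix form that we need. Detecting the stable radical by repeated factorization or by idempotent ideals goes back to Prest \cite{Pre} and Krause \cite[\S~8]{Kra01}, and is also used in \cite{GKS,SSK}. The fact that strings have only finitely many types of continuations underlies the $H$-equivalence of \cite{SK21} and the automata of \cite{Ree,SK24}. Largeness is modelled on Cantor--Bendixson rank, and Lemma \ref{halving} is related to the finiteness of the rank of automatic linear orders \cite{KRS}. The contribution of this paper is the observation that Lemmas \ref{halving} and \ref{entries} suffice, and that both have short direct proofs.

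\subsection*{Contents of sections}
Large linear orders are defined in \S~\ref{sec:large}. After fixing notation in \S~\ref{sec:prelim}, we treat hammock linear orders in \S~\ref{sec:linear} and morphisms in \S~\ref{sec:posets}. Theorem \ref{main} is proved for string algebras in \S~\ref{sec:string} and in general in \S~\ref{sec:biserial}.

\section{Large linear orders}\label{sec:large}
We need one definition and one pigeonhole statement from order theory. An \emph{interval} in a linear order is a non-empty convex subset.

\begin{defn}
A linear order is \emph{$0$-large} if it has at least two elements. For $n\in\N$, it is \emph{$(n+1)$-large} if for every $m\in\N$ it contains $m$ pairwise disjoint $n$-large intervals.
\end{defn}

A linear order that contains an $n$-large interval is itself $n$-large. In particular, $(n+1)$-large orders are $n$-large.

\begin{prop}\label{pigeon}
Let $n\ge1$. If an $n$-large linear order is partitioned into finitely many intervals, then one of them is $n$-large.
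\end{prop}
\begin{proof}
Suppose there are $k$ parts, and take $km+k$ pairwise disjoint $(n-1)$-large intervals. Each of the $k-1$ cuts between consecutive parts is crossed by at most one of these intervals, so some part contains $m$ of them. The same part serves for infinitely many $m$.
\end{proof}

\section{The proof of Theorem \ref{main}}
The algebra $\Lambda$ will be a string algebra until \S~\ref{sec:biserial}, where the general case is deduced by a formal argument.

\subsection{Preliminaries}\label{sec:prelim}
Let $\Q=(Q_0,Q_1,s,t)$ be a finite quiver and $\langle\rho\rangle$ an admissible ideal of $\K\Q$. The algebra $\Lambda=\K\Q/\langle\rho\rangle$ is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and if for each arrow $a$ there is at most one arrow $b$ with $ba\notin\langle\rho\rangle$ and at most one arrow $c$ with $ac\notin\langle\rho\rangle$. It is a \emph{string algebra} if in addition $\rho$ consists of paths, which we now assume.

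A \emph{syllable} is an arrow (a \emph{direct} syllable) or the formal inverse of an arrow (an \emph{inverse} syllable). A \emph{string} is a finite or infinite walk in $\Q$, read from right to left, with no subword $\alpha^{-1}\alpha$ and no subword in $\rho\cup\rho^{-1}$. We use a single string $1_v$ of length zero at each vertex $v$. By admissibility, runs of syllables of one direction in strings have bounded length. A \emph{band} is a finite string of positive length that is not a proper power and all of whose powers are strings. We write $\uu\sqsubseteq\xx$ if $\uu$ is a finite initial segment of $\xx$, that is, $\xx=\ww\uu$. The longest common initial part of $\xx$ and $\yy$ is denoted $\xx\sqcap\yy$.

As in \cite[\S~3]{BR}, give each syllable $\alpha$ a sign $\sigma(\alpha)\in\{+,-\}$ in such a way that
\begin{equation}\label{sign}
\sigma(\alpha)\ne\sigma(\beta)\quad\text{whenever $\alpha\beta^{-1}$ is a string.}
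\end{equation}
In particular, a syllable is determined by its source, sign and direction.

\subsection{Hammock linear orders}\label{sec:linear}
This subsection contains the only finiteness argument of the paper. For $v\in Q_0$ and $i\in\{+,-\}$, let $\hht^i(v)$ consist of $1_v$ and all finite or left-infinite strings $\cdots\alpha_2\alpha_1$ with $s(\alpha_1)=v$ and $\sigma(\alpha_1)=i$. The $k$-th \emph{digit} of such a string is $-1$ if $\alpha_k$ is direct, $1$ if $\alpha_k$ is inverse, and $0$ if the string has fewer than $k$ syllables. By \eqref{sign}, $\alpha_k$ determines the source and sign of $\alpha_{k+1}$, so an element of $\hht^i(v)$ is determined by its digits. Order $\hht^i(v)$ lexicographically by digits.

\begin{rem}\label{lex}
For finite $\uu\in\hht^i(v)$, the \emph{cone} $C(\uu):=\{\xx\in\hht^i(v)\mid\uu\sqsubseteq\xx\}$ is an interval. If $\xx<\yy$, then $\xx\sqcap\yy$ is finite and $\xx\le\xx\sqcap\yy\le\yy$.
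\end{rem}

In particular, each syllable $\alpha$ has a cone $C(\alpha)\subseteq\hht^{\sigma(\alpha)}(s(\alpha))$.

\begin{prop}\label{cones}
If $\xx<\yy$ are finite strings in $\hht^i(v)$, then $[\xx,\yy]$ can be partitioned into finitely many intervals, each of which is a singleton or is isomorphic to $C(\alpha)$ for a syllable $\alpha$.
\end{prop}
\begin{proof}
Consider the finite strings in $\hht^i(v)$ that are longer than both $\xx$ and $\yy$ and whose last two syllables have opposite directions. Let $U$ be the set of $\sqsubseteq$-minimal ones. The cones $C(\uu)$ with $\uu\in U$ are pairwise disjoint. Since runs have bounded length, $U$ is finite and these cones cover all but finitely many elements of $\hht^i(v)$. None of them contains $\xx$ or $\yy$, so each is contained in $[\xx,\yy]$ or disjoint from it.

Let $\alpha$ be the last syllable of $\uu\in U$. No element of $\rho\cup\rho^{-1}$ changes direction, so $\ww\uu$ is a string if and only if $\ww\alpha$ is. Thus $\ww\uu\mapsto\ww\alpha$ is an order isomorphism $C(\uu)\to C(\alpha)$.
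\end{proof}

Let $S_n$ be the set of syllables $\alpha$ for which $C(\alpha)$ is $n$-large. Then $S_1\supseteq S_2\supseteq\cdots$ and $|S_1|\le2|Q_1|$. Hence we can fix an integer $d$ with
\begin{equation}\label{choice}
2\le d\le2|Q_1|+2\qquad\text{and}\qquad S_{d-1}=S_d.
\end{equation}

\begin{lem}\label{halving}
Every $d$-large interval $[\xx,\yy]$ in $\hht^i(v)$ contains a finite string $\zz$ such that $[\xx,\zz]$ and $[\zz,\yy]$ are both $d$-large.
\end{lem}
\begin{proof}
Choose disjoint $(d-1)$-large intervals $I_1<\dots<I_5$ in $[\xx,\yy]$. By Remark \ref{lex} there are finite strings $\xx'\in I_1$, $\zz\in I_3$ and $\yy'\in I_5$. The interval $[\xx',\zz]$ contains $I_2$, so it is $(d-1)$-large. By Propositions \ref{cones} and \ref{pigeon}, it contains an interval isomorphic to $C(\alpha)$ for some $\alpha\in S_{d-1}=S_d$. Hence $[\xx,\zz]$ is $d$-large. The same argument applies to $[\zz,\yy']\supseteq I_4$.
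\end{proof}

\subsection{Hammock posets and graph maps}\label{sec:posets}
We now put known descriptions of modules and morphisms \cite{BR,CB,Kra91,Sch98} into a notation that covers strings and bands at once.

A \emph{point} at the vertex $v$ is a pair $p=(p^+,p^-)\in\hht^+(v)\times\hht^-(v)$ such that $p^+(p^-)^{-1}$ is either a finite string or the two-sided infinite string ${}^\infty\bb^\infty$ of a band $\bb$. We call $p$ \emph{finite} or \emph{periodic} accordingly. With the product order, the points at $v$ form the \emph{hammock poset} $\hb(v)$. Points at different vertices are declared incomparable.

By \eqref{sign}, each position on a finite string or on ${}^\infty\bb^\infty$ gives a point, whose coordinates are the two halves read outwards from that position. The points obtained from one string form an \emph{orbit}. A string of positive length has no reflection symmetry, since the centre would be a subword $\alpha^{-1}\alpha$ or a syllable equal to its inverse. So distinct positions on a finite string give distinct points, and two positions on ${}^\infty\bb^\infty$ give the same point exactly when they differ by a multiple of $|\bb|$.

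Write $\uu\sqsubseteq p$ if $\uu\sqsubseteq p^+$ or $\uu\sqsubseteq p^-$. In this case, let $\uu\cdot p$ be the point obtained by moving the position along $\uu$. If $p$ and $q$ are both moved across a common syllable, then one pair of corresponding halves loses a common first digit and the other pair gains one. Therefore
\begin{equation}\label{shift}
p\le q\iff\uu\cdot p\le\uu\cdot q\qquad\text{whenever }\uu\sqsubseteq p,q.
\end{equation}

For an orbit $O$, consider the modules $M=\bigoplus_{p\in O}M_p$ in which $M_p$ is a vector space placed at the vertex of $p$, and an arrow $a$ maps $M_p$ bijectively onto $M_{a\cdot p}$ if $a\sqsubseteq p$ and annihilates $M_p$ otherwise. Put $M_p:=0$ for $p\notin O$. For $\uu\sqsubseteq p$, composing these bijections and their inverses along $\uu$ gives an isomorphism $\uu_M:M_p\to M_{\uu\cdot p}$. Call $M$ a \emph{string module} if the points of $O$ are finite and $\dim M_p=1$. Call it a \emph{band module} if they are periodic and the automorphism $\bb_M$ of $M_p$ has a single Jordan block, where $\bb$ is the band with $p^+={}^\infty\bb$.

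\begin{thm}[{\cite{GP}, \cite[\S~3]{BR}}]
Up to isomorphism, the indecomposable finite-dimensional modules over a string algebra are precisely the string modules and the band modules.
\end{thm}

Until \S~\ref{sec:biserial}, $M$ and $N$ denote string or band modules. The components of a linear map $f:M\to N$ are written $f_{q,p}:M_p\to N_q$.

\begin{prop}\label{matrix}
A linear map $f:M\to N$ is a morphism of $\Lambda$-modules if and only if
\begin{enumerate}
\item[(a)] $f_{\uu\cdot q,\uu\cdot p}=\uu_Nf_{q,p}\uu_M^{-1}$ whenever $\uu\sqsubseteq p,q$; and
\item[(b)] $f_{q,p}=0$ unless $p\le q$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $f$ preserves the vertex spaces. It commutes with an arrow $a$ if and only if
\[f_{q,a\cdot p}\,a_M=a_N\,f_{a^{-1}\cdot q,p}\]
for all $p$ at $s(a)$ and $q$ at $t(a)$, where a side involving an undefined point is read as $0$. The equations with both sides defined are (a) for syllables, which implies (a) in general. The other equations say that $f_{q,p}=0$ if some direct syllable begins a half of $q$ but no half of $p$, or some inverse syllable begins a half of $p$ but no half of $q$. Equivalently,
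\begin{enumerate}
\item[(b$'$)] $f_{q,p}=0$ if, for some sign $i$, the first digit of $p^i$ exceeds that of $q^i$.
\end{enumerate}
Clearly (b) implies (b$'$). Conversely, assume (a) and (b$'$), and let $p^i>q^i$. For $\uu:=p^i\sqcap q^i$, condition (b$'$) gives $f_{\uu\cdot q,\uu\cdot p}=0$, so $f_{q,p}=0$ by (a).
\end{proof}

For $p<q$, call $\{(\uu\cdot p,\uu\cdot q)\mid\uu\sqsubseteq p,q\}$ the \emph{track} of $(p,q)$. Moves are reversible, so by \eqref{shift} the tracks partition the set of pairs $p<q$. A periodic point is determined by either of its halves, so $p\sqcap q:=(p^+\sqcap q^+,p^-\sqcap q^-)$ is a finite point. Since $(\uu\cdot p)\sqcap(\uu\cdot q)=\uu\cdot(p\sqcap q)$, distinct strings $\uu$ give distinct pairs in the track.

\begin{defn}
Let $p<q$, and let $\varphi:M_p\to N_q$ be linear. The \emph{graph map} $[\varphi]:M\to N$ has the component $\uu_N\varphi\uu_M^{-1}:M_{\uu\cdot p}\to N_{\uu\cdot q}$ for each $\uu\sqsubseteq p,q$, and all its other components are zero.
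\end{defn}

\begin{rem}\label{span}
By Proposition \ref{matrix}, $[\varphi]$ is a morphism. It lies in $\rad$, because every composite $g[\varphi]$ has zero diagonal components and so is not an identity. By the same proposition, a morphism $f:M\to N$ with $f_{p,p}=0$ for all $p$ equals $\sum[f_{q,p}]$, where the sum runs over one pair $(p,q)$ from each track on which $f$ is non-zero.
\end{rem}

\begin{prop}\label{factor}
Let $p<q$, let $i$ be a sign, and let $\zz\in[p^i,q^i]$ be a finite string different from $p^i$ and $q^i$. Then there is a finite point $r$ with $p<r<q$ and $r^i=\zz$. If $L$ is the string module on the orbit of $r$, then $[\chi\psi]=[\chi][\psi]$ for all linear maps $\psi:M_p\to L_r$ and $\chi:L_r\to N_q$.
\end{prop}
\begin{proof}
Put $r^i:=\zz$ and $r^{-i}:=\ww$, where $\ww$ is the finite string $p^{-i}\sqcap q^{-i}$. The inequalities follow from Remark \ref{lex}, and we must check that $\zz\ww^{-1}$ is a string. There is no cancellation, as $\zz$ and $\ww$ cannot begin with the same syllable. A subword in $\rho\cup\rho^{-1}$ would have the form $\zz_0\ww_0^{-1}$ with $\zz_0\sqsubseteq\zz$ and $\ww_0\sqsubseteq\ww$, where all syllables of $\zz_0$ have the same direction. If they are direct, then $p^i\le\zz$ forces $\zz_0\sqsubseteq p^i$. If they are inverse, then $\zz\le q^i$ forces $\zz_0\sqsubseteq q^i$. So this subword would occur in $p^i(p^{-i})^{-1}$ or in $q^i(q^{-i})^{-1}$, which is impossible.

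Since $r$ is finite, the points $\uu\cdot r$ with $\uu\sqsubseteq r$ are distinct. Hence $[\chi][\psi]$ is the sum of the maps $\uu_N\chi\psi\uu_M^{-1}$ over all $\uu\sqsubseteq p,r,q$. Cones are intervals, so $\uu\sqsubseteq p,q$ already implies $\uu\sqsubseteq r$. The sum is therefore $[\chi\psi]$.
\end{proof}

\subsection{The proof for string algebras}\label{sec:string}
We first locate the non-zero components of morphisms in $\rad^{\omega\cdot(n+1)}$. The tool is matrix multiplication, in the following form.

\begin{rem}\label{chain}
Let $I$ be an ideal of $\Lambda\dmod$, and let $f:M\to N$ lie in $I^m$ with $f_{q,p}\ne0$. Decomposing the intermediate modules, we can write $f$ as a sum of composites $g_m\cdots g_1$ of morphisms in $I$ between string or band modules. By Proposition \ref{matrix}(b), for one of these composites there are points $p=p_0\le p_1\le\dots\le p_m=q$ with
\[(g_m)_{p_m,p_{m-1}}\cdots(g_1)_{p_1,p_0}\ne0.\]
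\end{rem}

\begin{prop}\label{diagonal}
If $f:M\to N$ lies in $\rad^\omega$, then $f_{p,p}=0$ for every point $p$.
\end{prop}
\begin{proof}
Suppose $f_{p,p}\ne0$, and take $m>\dim M_p+\dim N_p$. Remark \ref{chain} gives $g_1,\dots,g_m\in\rad$ whose components $h_j:=(g_j)_{p,p}$ satisfy $h_m\cdots h_1\ne0$. In particular, all the modules involved belong to the orbit of $p$. If some $h_j$ were bijective, then by Proposition \ref{matrix} the map $g_j$ would be triangular with bijective diagonal components, hence invertible. So no $h_j$ is bijective.

This is impossible for non-zero maps between one-dimensional spaces, so $p^+={}^\infty\bb$ for a band $\bb$. By Proposition \ref{matrix}(a), the $h_j$ are morphisms between uniserial $\K[T]$-modules, with $T$ acting as $\bb$. If two such morphisms satisfy $h'h\ne0$, then $\ker h'\subseteq\operatorname{im}h$. Hence $\delta(h):=\dim\ker h+\dim\operatorname{coker}h$ satisfies $\delta(h'h)=\delta(h')+\delta(h)$. We obtain $m\le\delta(h_m\cdots h_1)\le\dim M_p+\dim N_p$, a contradiction.
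\end{proof}

Call a pair of points $p<q$ \emph{$n$-large} if at least one of $[p^+,q^+]$ and $[p^-,q^-]$ is $n$-large.

\begin{lem}\label{entries}
Let $n\in\N$. If $f:M\to N$ lies in $\rad^{\omega\cdot(n+1)}$ and $f_{q,p}\ne0$, then $p<q$ and this pair is $n$-large.
\end{lem}
\begin{proof}
The case $n=0$ follows from Propositions \ref{matrix}(b) and \ref{diagonal}. Let $n\ge1$. For every $m\geq1$ we have $f\in(\rad^{\omega\cdot n})^{4m}$. By Remark \ref{chain} and induction, there is a chain $p=p_0<\dots<p_{4m}=q$ whose consecutive pairs are $(n-1)$-large. For some sign $i$, at least $2m$ of the intervals $[p_{j-1}^i,p_j^i]$ are $(n-1)$-large. Taking every second one of these gives $m$ pairwise disjoint $(n-1)$-large intervals in $[p^i,q^i]$. The same sign serves for infinitely many $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for string algebras]
Let $d$ be as in \eqref{choice}. Let $J$ be the ideal generated by the graph maps $[\varphi]$, where $\varphi:M_p\to N_q$ and the pair $p<q$ is $d$-large. By Lemma \ref{entries} and Remark \ref{span},
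\[\rad^{\omega\cdot(d+1)}\subseteq J\subseteq\rad.\]

Consider a generator $[\varphi]$ of $J$, and choose $i$ such that $[p^i,q^i]$ is $d$-large. Take $\zz\in[p^i,q^i]$ from Lemma \ref{halving}, and then $r$ and $L$ from Proposition \ref{factor}. Both pairs $p<r$ and $r<q$ are $d$-large. Write $\varphi=\sum_k\chi_k\psi_k$ as a sum of linear maps factoring through the one-dimensional space $L_r$. Then
\[[\varphi]=\sum_k[\chi_k][\psi_k]\in J^2.\]
Thus $J=J^2$, and transfinite induction gives $J\subseteq\rad^\nu$ for every $\nu$. Therefore $\rad^{\omega\cdot(d+1)}=J=\rad^\infty$, and $\st(\Lambda)\le\omega\cdot(d+1)\le\omega\cdot(2|Q_1|+3)$.

For the lower bound, take a band $\bb$. Let $B_k$ be the band module with $\K[T]/(T-1)^k$ at each point of the orbit of ${}^\infty\bb^\infty$, where one syllable of $\bb$ acts as $T$ and the others as the identity. The composite of the projections $B_{m+1}\to B_m\to\dots\to B_1$ lies in $\rad^m$ and has non-zero diagonal components. By Proposition \ref{diagonal}, $\rad^m\ne\rad^\omega$ for every finite $m$. Hence $\st(\Lambda)\ge\omega$.
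\end{proof}

\subsection{The proof for special biserial algebras}\label{sec:biserial}
Now let $\Lambda$ be any special biserial algebra. Its indecomposable modules are described by the following classical result.

\begin{thm}[{\cite{SW,WW}; see also \cite[\S~5]{Sch00}}]\label{reduction}
There is an ideal $\mfa$ of $\Lambda$ such that $\bar\Lambda:=\Lambda/\mfa$ is a string algebra with the same quiver, and every indecomposable module in $\Lambda\dmod$ not annihilated by $\mfa$ is projective and injective.
\end{thm}

The bands of $\Lambda$ are by definition those of $\bar\Lambda$. We regard $\bar\Lambda\dmod$ as a full subcategory of $\Lambda\dmod$. For an ideal $I$ of $\bar\Lambda\dmod$, the ideal $I^e$ of $\Lambda\dmod$ that it generates consists of the composites
\[X\twoheadrightarrow X/\mfa X\xrightarrow{\ g\ }\{y\in Y\mid\mfa y=0\}\hookrightarrow Y\qquad\text{with }g\in I.\]
Such a composite determines $g$, so the map $I\mapsto I^e$ is injective and preserves intersections. It preserves products because the subcategory is full.

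\begin{prop}\label{transfer}
For every ordinal $\nu\ge\omega$ we have $\rad^\nu=(\radb^\nu)^e$.
\end{prop}
\begin{proof}
We claim that $\mfa$ annihilates the image of every $f\in\rad$. It suffices to consider a non-isomorphism $f:X\to Y$ between indecomposables with $\mfa X\ne0$. Since $X$ is an injective module, $f$ is not a monomorphism. Its image is thus a proper quotient of the indecomposable projective module $X$, so it is either zero or indecomposable and non-projective. The claim follows from Theorem \ref{reduction}.

In a composite $f_3f_2f_1$ of morphisms in $\rad$, the images of $f_1$ and $f_3$ are therefore $\bar\Lambda$-modules. The induced map $\operatorname{im}f_1\to\operatorname{im}f_3$ factors through $f_2$, so it lies in $\rad$, and hence in $\radb$ by fullness. This shows that
\[\rad^3\subseteq(\radb)^e\subseteq\rad.\]
Taking $m$-th powers and intersecting over $m$ gives the case $\nu=\omega$. All higher powers are obtained from this one by products and intersections.
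\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The theorem holds for $\bar\Lambda$ by \S~\ref{sec:string}. For finite $m\ge1$ we therefore have
\[\rad^m\supseteq(\radb^m)^e\supsetneq(\radb^\omega)^e=\rad^\omega,\]
so $\st(\Lambda)\ge\omega$. Proposition \ref{transfer} and the injectivity of $I\mapsto I^e$ now give $\st(\Lambda)=\st(\bar\Lambda)\le\omega\cdot(2|Q_1|+3)$.
\end{proof}

\end{document}
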